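# A Product Code Approach to Caching with Multiple Requests and Uncoded Cache Placement

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cache that serves a household or a small cell must obtain several files at once, and different caches ask for overlapping sets of files. This paper considers a shared link with $N$ files and $K$ users, where each user stores a fraction $p$ of the library uncoded and requests $L$ files. The optimal worst-case load was known for $L=1$ and for $N\ge KL$. We address the open regime $N<KL$.

First, we show that when $L$ divides $N$ the optimal decentralized load is exactly
$$L\,\frac{1-p}{p}\Big(1-(1-p)^{N/L}\Big).$$
This is also the limit of the optimal centralized load as $K$ grows. It is attained by a new delivery scheme, which adds up MDS codewords laid along different axes of one array.

Second, we show that the acyclic index coding bound gives the optimal many-user load if and only if $L$ divides $N$ or $N\le 2L$. In the remaining cases we determine the decentralized load and the many-user centralized load to within $2.4\%$.

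## I. Introduction

Demand for content comes in waves, and memory placed near the users lets a network do part of its work before a wave arrives. Maddah-Ali and Niesen (MAN) showed that this memory is worth much more when the server codes across users [1], [2]. In their model each user wants one file. In practice a cache often sits in a gateway or a small base station and has to serve several requests together.

We study the model with $L$ requests per user, under uncoded cache placement. When the library is smaller than the total number of requests, some requests must coincide, and the load depends on how well the server exploits this. With one request each, two users want either the same file or different files. With several requests each, the overlaps form an arbitrary hypergraph.

*Our main result is that, when $L$ divides $N$ and the placement is decentralized, the worst hypergraph costs no more than $L$ separate single-request systems with $N/L$ files each.*

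### A. Past Work

*Single request.* Wan, Tuninetti and Piantanida [3] obtained a tight converse for uncoded placement by averaging the acyclic index coding bound [14] over demands and user orders. Yu, Maddah-Ali and Avestimehr (YMA) [4] determined the optimal centralized and decentralized loads for all $N$ and $K$. The case of two files had been settled in [5] by a two-step delivery with random linear codes.

*Multiple requests, order optimality.* Ji, Tulino, Llorca and Caire [6] introduced the model. Serving the requests in $L$ rounds is optimal to within a factor $18$ [6], later reduced to $11$ [7]. Lu, Liu, Kang and Li [13] proved a further converse and a factor $6$, even with demand privacy. These results allow coded placement.

*Multiple requests, exact results.* For $N\ge KL$, running $L$ rounds of the MAN scheme is optimal under uncoded placement [10]. The random placement with distinct requests is treated in [11]. For repeated requests, the schemes in [8], [11], [12] apply the YMA idea round by round.

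Wei and Ulukus [8] also removed dependencies among the rounds. They proved optimality under the MAN placement for $L=2$, $K\le4$ and $M=N/K$, except for four demands. Those four were settled in [9], which gives interference alignment schemes for a structured family of overlapping demands and discusses the limitations of round-based delivery. To our knowledge, no general exact result was available for $L\geq 2$ and $N<KL$.

### B. Main Contributions

**Table I. Summary of the results for $N\le KL$, under uncoded placement.**

| Setting | Parameters | Result |
|---|---|---|
| Decentralized, every $K$ | $L\mid N$ or $N\le2L$ | Exact load |
| Centralized, $K\to\infty$ | $L\mid N$ or $N\le2L$ | Exact load |
| Either one, $K\to\infty$ | All other $(N,L)$ | The acyclic bound is not achievable |
| Decentralized, or centralized with $K\to\infty$ | All $(N,L)$ | Load to within a factor $1.024$ |
| Centralized, every $K$ | $N\le2L$; or $L\mid N$ and $M\le N/K$ | Exact load |

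These results rest on two new ingredients.

1. *A delivery scheme without rounds.* Its load depends on the demand only through the number of distinct requested files.
2. *A converse beyond the acyclic bound.* It combines a Shearer-type inequality over users having the same demand with an inequality on the dependence that the broadcast creates among the files.

We do not determine the exact load when $N>2L$ and $L\nmid N$. For the centralized problem with finite $K$, outside the last row of Table I, we give bounds only.

### C. Paper Outline

Section II introduces the model and the known results that we use. Section III derives the converse bounds. Section IV presents the scheme and the optimality results. Section V concludes the paper. Auxiliary proofs are in the Appendices.

## II. System Model and Some Known Results

### A. Notation

Calligraphic letters denote sets, and $[n]:=\{1,\dots,n\}$. For $\mathcal S\subseteq[N]$, we write $F_{\mathcal S}$ for the files indexed by $\mathcal S$ and $\mathcal S^c$ for $[N]\setminus\mathcal S$. We set $\binom xy=0$ if $x<y$.

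We use two properties of Reed–Solomon codes over a large enough field. Any $e$ coordinates of an MDS code of dimension $e$ form an information set. Also, for any list of symbols there are $e$ linear parities from which any $e$ missing symbols can be recovered.

### B. The Caching Problem with Multiple Requests: Definition

- A server holds independent files $F_1,\dots,F_N$, each of $B$ uniform bits. It reaches $K$ users through an error-free shared link.
- In the placement phase, user $k$ copies at most $MB$ library bits into its cache $Z_k$. We assume $0<M<N$ and set $p:=M/N$ and $q:=1-p$.
- In the delivery phase, user $k$ requests a set $\mathcal D_k\subseteq[N]$ of $L$ files. The requests and the cached positions are known to all. The server broadcasts an arbitrary function $X$ of the files, and the *load* is its length divided by $B$.
- User $k$ must recover $F_{\mathcal D_k}$ from $(X,Z_k)$. The error probability must vanish as $B\to\infty$, uniformly over demands and placements.

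In the *centralized* problem the placement is chosen freely. We denote the optimal worst-case load by $R^\star_{\rm c}(K)$.

In the *decentralized* problem the users draw their sets of cached positions independently from a common distribution, which the designer may choose. The load is averaged over this draw and then maximized over demands. We denote the optimum by $R^\star_{\rm d}(K)$.

Both quantities are nondecreasing in $K$ and at most $N$. We write $R^\star_{\rm c}(\infty)$ and $R^\star_{\rm d}(\infty)$ for their limits.

At most $\bar N:=\min(N,KL)$ distinct files can be requested. Our results are stated in terms of
$$A_x(s):=\sum_{i=1}^{s}x^{\lceil i/L\rceil},\qquad A(s):=A_q(s),\qquad P(s):=\frac{Lq}{p}\big(1-q^{s/L}\big).\tag{1}$$
Note that $P(s)=A(s)$ when $L\mid s$, and that $A(s)=Lq+qA(s-L)$ for $s\ge L$.

### C. Known Placements and Round-Based Delivery

Let $F_{n,\mathcal W}$ be the part of $F_n$ cached by exactly the users in $\mathcal W$.

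The *MAN placement* [1] with parameter $t=Kp$ splits each file evenly over the sets $\mathcal W$ of size $t$. In the *product placement*,
$$|F_{n,\mathcal W}|=p^{|\mathcal W|}q^{K-|\mathcal W|}B\qquad\text{for all }\mathcal W\subseteq[K].\tag{2}$$
In the *random placement* [2], each user caches $\lfloor pB\rfloor$ uniformly chosen bits of every file. Then (2) holds up to $o(B)$ with probability tending to one. Surplus bits can be sent uncoded, so any load achievable under (2) is achievable in both the centralized and the decentralized problem.

For $L=1$ and $N'$ distinct requested files, the YMA delivery [4] has load $\frac qp(1-q^{N'})$ under the random placement.

### D. The Acyclic Converse Bound

We use the acyclic bound [14] in the following form, as in [3], [4].

**Lemma 1.** *Let $u_1,\dots,u_r$ be distinct users and let $\mathcal A_j\subseteq\mathcal D_{u_j}$ be pairwise disjoint. Then*
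$$H(X)\ge\sum_{j=1}^r\big|\{\text{bits of }F_{\mathcal A_j}\text{ cached by none of }u_1,\dots,u_j\}\big|-o(B).$$

*Proof.* Let $V_j=(Z_{u_1},\dots,Z_{u_j},F_{\mathcal A_1},\dots,F_{\mathcal A_{j-1}})$. Then $H(X|V_j)\ge I(X;F_{\mathcal A_j}|V_j)+H(X|V_{j+1})$, where the last term is read as $0$ for $j=r$. By Fano's inequality, $I(X;F_{\mathcal A_j}|V_j)\ge H(F_{\mathcal A_j}|V_j)-o(B)$. Summing over $j$ gives the claim. ∎

## III. Converse Bounds with Uncoded Cache Placement

### A. Theorem Statements

The first theorem applies the averaging argument of [3] to multiple requests.

**Theorem 1.**

*(a) $R^\star_{\rm d}(K)\ge A(\bar N)$.*

*(b) $R^\star_{\rm c}(K)$ is at least the piecewise linear function of $M$ through the points $(tN/K,\,c_t)$, $0\le t\le K$, where*
$$c_t:=\sum_{i=1}^{\bar N}\binom{K-\lceil i/L\rceil}{t}\Big/\binom Kt .$$

*(c) If $N\le KL$ and $r=\lceil N/L\rceil$, then $R^\star_{\rm c}(K)\ge\big(1-\frac{r-1}{K}\big)A(N)$.*

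For $L=1$ these acyclic bounds give the exact many-user load. For $L>1$ they need not.

**Theorem 2.** *If $N>2L$ and $L\nmid N$, then $R^\star_{\rm c}(\infty)>A(N)$ and $R^\star_{\rm d}(\infty)>A(N)$.*

### B. An Example

The following sketch shows the idea behind Theorem 2. Take $N=5$ and $L=2$, and let every pair of files be requested by many users. Suppose that the load were $A(5)=2q+2q^2+q^3$.

Let $h_j$ be the average normalized entropy of $X$ when all but $j$ files are revealed. Equality in the converse forces
$$h_3-h_2=h_4-h_3=q^2,\qquad h_5-h_4\le q^3 .$$
Thus, given $X$, two files share at least $(q^2-q^3)B$ bits of information. They share none once a third file is also revealed.

Now consider a user who wants the first file but neither of the other two. It decodes the first file, so it learns the shared information. Equality in the converse implies that it can learn this information only from its cached bits of the second file. Equality also implies that those bits are independent of the pair formed by $X$ and the third file. So revealing the third file cannot remove the shared information, which is a contradiction.

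### C. Proof of Theorem 1

Let $r=\lceil\bar N/L\rceil\le K$. Order the files uniformly at random. Let $\mathcal A_j$ contain the files in the positions $i\le\bar N$ with $\lceil i/L\rceil=j$, and put $n_j=|\mathcal A_j|$. Then $n_1\ge\dots\ge n_r$ and $A_x(\bar N)=\sum_jn_jx^j$.

We apply Lemma 1 to a demand in which user $u_j$ requests a superset of $\mathcal A_j$, and then take the expectation. Below, $R$ is the load of the scheme and $\operatorname{avg}_i$ is the average over the $NB$ library bits.

*(a)* Take $u_j=j$. Let $x_i$ be the probability that a user does not cache bit $i$. Since the caches are drawn independently,
$$R\ge\operatorname{avg}_iA_{x_i}(\bar N)-o(1).\tag{3}$$
The function $x\mapsto A_x(\bar N)$ is increasing and convex, and $\operatorname{avg}_ix_i\ge q$. Jensen's inequality gives the claim.

*(b)* Take $u_1,\dots,u_r$ uniformly at random without replacement. If $t_i$ users cache bit $i$, we obtain $R\ge\operatorname{avg}_ic_{t_i}-o(1)$. The sequence $c_t$ is nonincreasing and convex, because $\binom{K-j}{t}/\binom Kt=\binom{K-t}{j}/\binom Kj$. Since $\operatorname{avg}_it_i\le Kp$, Jensen's inequality applies again.

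*(c)* Draw $u_1,\dots,u_r$ independently and uniformly, and omit index $j$ whenever $u_j$ has appeared before. Now let $x_i$ be the fraction of users that do not cache bit $i$. The probability that $u_j$ is new and that none of $u_1,\dots,u_j$ caches bit $i$ is at least $x_i^{j}-\frac{j-1}{K}x_i^{j-1}$. Moreover $\sum_{j\ge2}n_jx^{j-1}\le A_x(N)$. Therefore
$$R\ge\Big(1-\frac{r-1}{K}\Big)\operatorname{avg}_iA_{x_i}(N)-o(1),\tag{4}$$
and we conclude as in (a). ∎

### D. Proof of Theorem 2

We need the following inequality, which is proved in Appendix A.

**Lemma 2.** *Let $\{n\},\mathcal E,\mathcal E'$ be disjoint subsets of $[N]$. For any uncoded cache $Z$ and any $X$,*
$$I(F_n;F_{\mathcal E}|X)\le I(F_n;F_{\mathcal E}|X,F_{\mathcal E'})+I(X;Z|F_{\mathcal E})+I(X;Z|F_{\mathcal E'})+H(F_n|X,Z).$$

Write $N=\rho L+s$ with $\rho\ge2$ and $1\le s\le L-1$. Suppose that one of the two limits is at most $A(N)$. Let $K=\kappa\binom NL$ with $\kappa\to\infty$. For each $\kappa$, take a scheme with load at most $A(N)+o(1)$, with $B$ so large that all Fano terms are $o(1)B$. In this proof $o(1)$ refers to $\kappa\to\infty$.

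*Step 1: a demand for which the placement is balanced.* The polynomial $A_x(N)$ has nonnegative coefficients and contains the term $Lx^2$. Hence, for $x\in[0,1]$,
$$A_x(N)\ge A(N)+\beta(x-q)+L(x-q)^2,$$
where $\beta\ge0$ is its derivative at $q$. Combining this with $\operatorname{avg}_ix_i\ge q$ and with (3) or (4) gives $\operatorname{avg}_i(x_i-q)^2=o(1)$.

Partition the users uniformly at random into groups $\mathcal K_{\mathcal D}$ of size $\kappa$, one for each $L$-set $\mathcal D$. Let the users in $\mathcal K_{\mathcal D}$ request $\mathcal D$, and let $x_{i,\mathcal D}$ be the fraction of them that do not cache bit $i$. In both problems $\mathbb E(x_{i,\mathcal D}-x_i)^2\le1/\kappa$. By Markov's inequality, with probability $1-o(1)$,
$$\frac1B\sum_{\mathcal D}\sum_i|x_{i,\mathcal D}-q|=o(1).\tag{5}$$
The expected load conditioned on this event is still at most $A(N)+o(1)$. We may therefore fix a placement and a demand that satisfy (5) and have $H(X)/B\le A(N)+o(1)$.

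*Step 2: the entropy profile.* For $\mathcal S\subseteq[N]$, define
$$h(\mathcal S):=\frac{H(X|F_{\mathcal S^c})}{B},\qquad g_{\mathcal D}(\mathcal S):=\frac1\kappa\sum_{k\in\mathcal K_{\mathcal D}}\frac{H(X|Z_k,F_{\mathcal S^c})}{B}.$$
Every user in $\mathcal K_{\mathcal D}$ decodes $F_{\mathcal S\cap\mathcal D}$. The chain rule and (5) thus give
$$g_{\mathcal D}(\mathcal S)=q\,|\mathcal S\cap\mathcal D|+g_{\mathcal D}(\mathcal S\setminus\mathcal D)+o(1).\tag{6}$$

Next we use the argument behind Shearer's lemma [15]. For a set $\mathcal I$ of bit positions, let $\varphi(\mathcal I)$ be the entropy of $X$ given all bits outside $\mathcal I$. Then $\varphi(\emptyset)=0$, and $\varphi$ is submodular because the bits are independent.

Order the bits of $F_{\mathcal S}$, and let $\gamma_i\in[0,1]$ be the increase of $\varphi$ when bit $i$ joins its predecessors. Then $\sum_i\gamma_i=Bh(\mathcal S)$. By submodularity, $\varphi(\mathcal I)\ge\sum_{i\in\mathcal I}\gamma_i$ for every set $\mathcal I$ of bits of $F_{\mathcal S}$. Apply this to the bits of $F_{\mathcal S}$ that user $k$ lacks, and average over $k\in\mathcal K_{\mathcal D}$. By (5),
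$$g_{\mathcal D}(\mathcal S)\ge\frac1B\sum_ix_{i,\mathcal D}\,\gamma_i\ge q\,h(\mathcal S)-o(1).\tag{7}$$
From (6) and (7),
$$h(\mathcal S)\ge g_{\mathcal D}(\mathcal S)\ge q\,|\mathcal S\cap\mathcal D|+q\,h(\mathcal S\setminus\mathcal D)-o(1).\tag{8}$$

Pass to a subsequence along which every $h(\mathcal S)$ converges. Let $h_j$ be the average of the limits over the sets of size $j$, and put $\delta_j:=h_j-h_{j-1}$. Since $h$ is submodular, $h_j$ is concave in $j$.

By (8), $h_j\ge qj$ for $j\le L$, and $h_j\ge Lq+qh_{j-L}$ for $j\ge L$. By induction, $h_j\ge A(j)$ for all $j$. On the other hand,
$$Lq+qA(N-L)=A(N)\ge h_N\ge Lq+qh_{N-L}.$$
It follows that $h_N=A(N)$ and $h_{N-L}=A(N-L)$.

The function $A$ is linear on $[(\rho-1)L,\rho L]$, and $N-L$ is an interior point of this interval. On the interval, $h_j-A(j)$ is concave and nonnegative and has an interior zero. Therefore
$$h_j=A(j)\qquad\text{for }(\rho-1)L\le j\le\rho L.\tag{9}$$
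In particular,
$$\delta_{\rho L}=\delta_{\rho L-s}=q^\rho,\qquad\delta_N\le A(N)-A(N-1)=q^{\rho+1}.\tag{10}$$

*Step 3: the contradiction.* Choose uniformly at random an $L$-set $\mathcal D$, a user $k\in\mathcal K_{\mathcal D}$, a file $n\in\mathcal D$, and disjoint $s$-sets $\mathcal E,\mathcal E'\subseteq\mathcal D^c$. This is possible because $N-L\ge L+s>2s$. Apply Lemma 2 with $Z=Z_k$, divide by $B$, take expectations, and pass to the limit.

The term $H(F_n|X,Z_k)/B$ vanishes by Fano's inequality. The expectation of $I(X;Z_k|F_{\mathcal E})/B$ equals that of $h(\mathcal E^c)-g_{\mathcal D}(\mathcal E^c)$. By (8) and (9), its limit superior is at most
$$h_{\rho L}-Lq-qh_{(\rho-1)L}=0 .$$
The same holds for $\mathcal E'$.

For the two remaining terms, let $\mathcal T=\emptyset$ or $\mathcal T=\mathcal E'$. Since the files are independent,
$$I(F_n;F_{\mathcal E}|X,F_{\mathcal T})=I(F_n;X|F_{\mathcal T\cup\mathcal E})-I(F_n;X|F_{\mathcal T}).$$
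The normalized expectation of the right side tends to $\delta_{N-|\mathcal T|-s}-\delta_{N-|\mathcal T|}$. Lemma 2 thus yields
$$\delta_{\rho L}-\delta_N\le\delta_{\rho L-s}-\delta_{\rho L}.$$
By (10), the left side is at least $q^\rho-q^{\rho+1}>0$ and the right side is zero. This is a contradiction. ∎

### E. Remarks

*a) On the scope of Theorem 2.* The theorem covers every uncoded placement and every delivery function, linear or not. The smallest system to which it applies has $N=5$ and $L=2$.

*b) On the hypotheses.* If $L\mid N$, then $N-L$ is a breakpoint of $A$, and (9) does not follow. If $L<N<2L$, there is no room for both $\mathcal E$ and $\mathcal E'$. The next section shows that the acyclic bound is achievable in these two cases.

## IV. Achievable Bounds with Uncoded Cache Placement

### A. Theorem Statements

**Theorem 3 (Optimality).**

*(a) If $L\mid\bar N$ or $\bar N\le2L$, then $R^\star_{\rm d}(K)=A(\bar N)$. In particular, for $L\mid N$ and $N\le KL$,*
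$$R^\star_{\rm d}(K)=\frac{Lq}{p}\big(1-q^{N/L}\big),\qquad\Big(1-\frac{N-L}{KL}\Big)R^\star_{\rm d}(K)\le R^\star_{\rm c}(K)\le R^\star_{\rm d}(K).$$

*(b) Each of $R^\star_{\rm c}(\infty)$ and $R^\star_{\rm d}(\infty)$ equals $A(N)$ if and only if $L\mid N$ or $N\le2L$.*

*(c) For all parameters, $A(\bar N)\le R^\star_{\rm d}(K)\le1.024\,A(\bar N)$ and $A(N)\le R^\star_{\rm c}(\infty)\le1.024\,A(N)$.*

*(d) The bound of Theorem 1(b) equals $R^\star_{\rm c}(K)$ if $\bar N\le2L$, and also if $L\mid N$ and $M\le N/K$.*

The main ingredient is the following scheme.

**Theorem 4 (Product code delivery).** *Under the product placement, the load $P(N')$ is achievable with zero error for every demand with $N'$ distinct requested files. Hence $R^\star_{\rm c}(K)$ and $R^\star_{\rm d}(K)$ are at most $P(\bar N)$.*

### B. An Example

Let $N=6$, $L=2$ and $p=7/16$, and let $K=15$ users request all pairs of files. However the requests are divided into two rounds, each round contains at least five distinct files. Two rounds of the YMA delivery therefore cost at least $\frac{18}{7}(1-q^5)\approx2.43$.

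Instead, build an array with one coordinate in $\{1,2,3,4\}$ for each of the $30$ requests. A user listens to a position if at least one of its two coordinates equals $1$. It then listens to a fraction $1-(3/4)^2=7/16$ of the positions, independently of the other users. This matches the probability that it caches a given bit. The array has $\frac{18}{7}$ times as many positions as a file has symbols, so each user gets as many equations as it has unknowns.

Each file is encoded by MDS codes of rate $1/4$, running along the coordinates of the five requests for that file. The server adds the six resulting arrays. Different files use different coordinates, so the sum satisfies the parity checks of a product code, and a fraction $(3/4)^6$ of it need not be sent. The load is
$$\tfrac{18}{7}\big(1-(3/4)^6\big)=2(q+q^2+q^3)\approx2.11,$$
which meets Theorem 1(a).

### C. Proof of Theorem 4

The delivery may ignore cached bits, and $P(N')$ is continuous in $p$. By decreasing $p$ slightly, we may thus assume that
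$$q^{1/L}=1-\alpha/m$$
for integers $1\le\alpha<m$.

View each file as $B'$ symbols of a field $\mathbb F$ of characteristic two. Choose $B'$ so that all sub-file sizes are integers and
$$\lambda:=\frac{LqB'}{p\,m^{KL}}$$
is an integer multiple of $L!$. The field size is chosen at the end. Longer files are handled by repetition. For a requested file $n$, let $\mathcal U_n$ be the set of users that request it.

*a) The array.* Let $\mathcal Q=\{(k,n):n\in\mathcal D_k\}$ be the set of requests, and let
$$\Omega:=[\lambda]\times[m]^{\mathcal Q},\qquad|\Omega|=\frac{Lq}{p}B'.$$
For a position $\omega=(\sigma,(\omega_{k,n}))\in\Omega$, put
$$\mathcal J_k(\omega):=\{n\in\mathcal D_k:\omega_{k,n}\le\alpha\}.$$
User $k$ *listens* at $\omega$ if $\mathcal J_k(\omega)\ne\emptyset$. At a uniformly random position, the users listen independently, each with probability $1-(1-\alpha/m)^L=p$.

An *$n$-line* is a subset of $\Omega$ obtained by letting $(\omega_{k,n})_{k\in\mathcal U_n}$ vary and fixing all other coordinates. No coordinate of a user outside $\mathcal U_n$ changes along an $n$-line $\ell$. So the set $\mathcal R(\ell)$ of listening users outside $\mathcal U_n$ is the same at all positions of $\ell$.

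*b) Encoding.* For each requested file $n$, fix an MDS code $\mathcal C_n\subseteq\mathbb F^{[m]^{\mathcal U_n}}$ of dimension $\alpha m^{|\mathcal U_n|-1}$. As in [5], group the symbols of $F_n$ by the non-requesting users that cache them:
$$G_{n,\mathcal R}:=(F_{n,\mathcal W}:\mathcal W\setminus\mathcal U_n=\mathcal R),\qquad\mathcal R\subseteq[K]\setminus\mathcal U_n .$$
Define $X_n\in\mathbb F^\Omega$ line by line. On the $n$-line $\ell$ it equals $E_\ell(G_{n,\mathcal R(\ell)})$, where $E_\ell$ is a linear map into $\mathcal C_n$ that is chosen below. The server conveys the array $Y:=\sum_nX_n$.

*c) Load.* Each coordinate $(k,n)$ belongs to exactly one file, so
$$\mathbb F^\Omega=\mathbb F^\lambda\otimes\bigotimes_n\mathbb F^{[m]^{\mathcal U_n}} .$$
Every $X_n$ lies in the kernel of the quotient map onto
$$\mathbb F^\lambda\otimes\bigotimes_n\big(\mathbb F^{[m]^{\mathcal U_n}}/\mathcal C_n\big),$$
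a space of dimension $(1-\alpha/m)^{N'}|\Omega|$. Hence $Y$ lies in a known subspace of dimension
$$\big(1-q^{N'/L}\big)|\Omega|=P(N')B'.$$
The server sends the coordinates of $Y$ in a basis of this subspace, and every user obtains $Y$.

*d) Interference cancellation.* Suppose that user $k$ listens at $\omega$ and that $n\notin\mathcal D_k$. Then $k\in\mathcal R(\ell)$ for the $n$-line $\ell$ through $\omega$. So user $k$ caches all of $G_{n,\mathcal R(\ell)}$ and can subtract $X_n(\omega)$. It also subtracts the contribution of its cached symbols of $F_{\mathcal D_k}$.

This leaves $p|\Omega|=LqB'$ linear equations in the $LqB'$ requested symbols that user $k$ lacks. Let $\Delta_k$ be the determinant of this system. It is a polynomial in the coefficients of the maps $E_\ell$. We show that it is not the zero polynomial.

*e) Matching equations to unknowns.* Fix $k$. Give each position $\omega$ at which $k$ listens an *owner*: the element of $\mathcal J_k(\omega)$ of rank $1+(\sigma\bmod|\mathcal J_k(\omega)|)$. Since $|\mathcal J_k(\omega)|$ divides $\lambda$, the owner is uniform on $\mathcal J_k(\omega)$ as $\sigma$ varies. By symmetry, each $n\in\mathcal D_k$ owns a fraction $p/L$ of $\Omega$.

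Ownership depends only on $\sigma$ and the coordinates of user $k$. It is therefore independent of which other users listen. So the number of positions that are owned by $n$ and lie on an $n$-line $\ell$ with $\mathcal R(\ell)=\mathcal R$ is
$$|\Omega|\,\frac pL\;p^{|\mathcal R|}q^{K-|\mathcal U_n|-|\mathcal R|}=qB'\,p^{|\mathcal R|}q^{K-|\mathcal U_n|-|\mathcal R|}.$$
By (2), this is exactly the number of symbols of $G_{n,\mathcal R}$ that user $k$ lacks. Fix a bijection between these positions and these symbols, for every $n\in\mathcal D_k$ and every $\mathcal R$. Let $z(\omega)$ denote the symbol matched to $\omega$.

*f) A triangular specialization.* Let $n\in\mathcal D_k$. On an $n$-line $\ell$, exactly $\alpha m^{|\mathcal U_n|-1}$ positions have $\omega_{k,n}\le\alpha$. They form an information set of $\mathcal C_n$, and they include all positions of $\ell$ owned by $n$. Choose $E_\ell$ so that the codeword equals $z(\omega)$ at the positions owned by $n$, and is zero on the rest of this information set.

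Consider the equation at a listening position $\omega$, and write $\mathcal J=\mathcal J_k(\omega)$.

- The files $n\in\mathcal J$ together contribute exactly $z(\omega)$.
- A file $n\in\mathcal D_k\setminus\mathcal J$ contributes a combination of symbols $z(\omega')$, where $\omega'$ is on the $n$-line through $\omega$ and $\omega'_{k,n}\le\alpha$. That line changes no other coordinate of user $k$, so $\mathcal J_k(\omega')=\mathcal J\cup\{n\}$.

If the positions are ordered by $|\mathcal J_k(\omega)|$, the system is triangular with unit diagonal. Hence $\Delta_k\not\equiv0$.

*g) A common choice for all users.* We finish with the polynomial argument of [16]. The product $\prod_k\Delta_k$ is a nonzero polynomial of degree at most $K|\Omega|$. Take $|\mathbb F|>K|\Omega|$, which also suffices for the codes $\mathcal C_n$ to exist. Then some choice of the maps $E_\ell$ makes every $\Delta_k$ nonzero, and all users decode. Finally, $P$ is increasing and $N'\le\bar N$. ∎

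### D. Proof of Theorem 3

We use three lemmas, proved in Appendices B–D. The first carries the two-step delivery of [5] over to multiple requests.

**Lemma 3.** *Suppose that $|F_{n,\mathcal W}|$ depends only on $|\mathcal W|$. Let $q_1$ be the fraction of a file lacked by a given user, and $q_2$ the fraction lacked by both of two given users. Then a demand with $N'$ distinct files can be served with load $Lq_1+(N'-L)q_2$.*

**Lemma 4.** *Under the MAN placement with $t=1$, a demand with $N'$ distinct files can be served with load $N'-\frac{N'(N'+L)}{2LK}$.*

**Lemma 5.** *If $s\ge2L$, then $P(s)\le1.024\,A(s)$.*

*(a)* If $L\mid\bar N$, Theorem 4 achieves $P(\bar N)=A(\bar N)$. If $\bar N\le2L$, Lemma 3 with the product placement achieves $Lq+(\bar N-L)q^2=A(\bar N)$. Both schemes apply to the centralized problem too. The lower bounds are Theorem 1(a) and (c).

*(b)* The "if" part follows from these two schemes and Theorem 1(a) and (c). The "only if" part is Theorem 2.

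*(c)* For $\bar N\le2L$, use (a). Otherwise combine Theorem 4 with Lemma 5. The lower bounds again come from Theorem 1.

*(d)* If $\bar N\le2L$, Lemma 3 with the MAN placement achieves $c_t$ for every $t$, and memory sharing covers the other cache sizes. If $N\ge KL$, then $L$ rounds of the MAN scheme achieve $c_t=L\frac{K-t}{t+1}$, as in [10].

It remains to treat $L\mid N$ with $N\le(K-1)L$ and $M\le N/K$. Here $c_0=N$ and $c_1=N-\frac{N(N+L)}{2LK}$. The load in Lemma 4 increases with $N'$ for $N'\le(K-1)L$, so it is at most $c_1$. Memory sharing with $t=0$ completes the proof. ∎

### E. Remarks

*a) On the gain over round-based delivery.* Let $N=rL$ and $p=1/r$, and let every $L$-set be requested. Each round then contains at least $N-L+1$ distinct files. As $L\to\infty$, the load of $L$ separate YMA rounds tends to $Nq$, which is the cost of delivering each file on its own. The optimal decentralized load is $Nq(1-q^r)$. The ratio tends to $e/(e-1)\approx1.58$ as $r$ grows.

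*b) On virtual users.* A user listens whenever one of $L$ independent virtual users would listen, each with cache fraction $1-q^{1/L}$. Unions of $L$ virtual caches also appear in [13], where they provide demand privacy. Here the splitting is used only in the delivery phase, and each user decodes its $L$ files jointly. For $L=1$, Theorem 4 gives the decentralized load of [4].

*c) On shared caches.* Suppose that each of $K$ caches serves $L$ single-request users, as in [10]–[12]. Repeated requests at one cache can be padded to $L$ distinct files. The worst-case problem is then the one studied here, so Theorems 1–4 apply to it.

## V. Conclusion

We determined the optimal worst-case load of caching with $L$ requests per user under uncoded placement whenever $L\mid N$ or $N\le2L$. The result holds for every number of users in the decentralized problem, and in the many-user limit of the centralized problem. We also showed that these are precisely the cases in which the acyclic bound is tight for many users. In all other cases that bound is within $2.4\%$ of the optimum.

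Two questions remain open. One is the exact load when $N>2L$ and $L\nmid N$. The other is whether Theorem 1(b) is tight for every finite $K$ and every $M$ when $L\mid N$.

## Appendix A: Proof of Lemma 2

Let $T$ consist of the bits of $F_{\mathcal E}$ that are stored in $Z$. Then $T$ is a function of $Z$ and also of $F_{\mathcal E}$. Since the placement is uncoded, $I(T;F_{\mathcal E'})=0$ and $I(Z;F_{\mathcal E}|T)=0$. By the chain rule,
$$I(F_n;F_{\mathcal E}|X)=I(F_n;T|X)+I(F_n;F_{\mathcal E}|X,T).$$
The first term satisfies
$$
\begin{aligned}
I(F_n;T|X)&\le I(F_{\mathcal E'};T|X)+I(F_n;T|X,F_{\mathcal E'})\\
&\le I(X,F_{\mathcal E'};T)+I(F_n;F_{\mathcal E}|X,F_{\mathcal E'})\\
&\le I(X;Z|F_{\mathcal E'})+I(F_n;F_{\mathcal E}|X,F_{\mathcal E'}).
\end{aligned}
$$
The second term satisfies
$$
\begin{aligned}
I(F_n;F_{\mathcal E}|X,T)&\le I(Z;F_{\mathcal E}|X,T)+H(F_n|X,Z)\\
&\le I(Z;X,F_{\mathcal E}|T)+H(F_n|X,Z)\\
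&=I(Z;X|F_{\mathcal E})+H(F_n|X,Z).
\end{aligned}
$$
Adding the two bounds proves the lemma. ∎

## Appendix B: Proof of Lemma 3

Form the groups $G_{n,\mathcal R}$ as in Section IV-C, with $B'$ symbols per file. By symmetry, all users in $\mathcal U_n$ lack the same number $e_{n,\mathcal R}$ of symbols of $G_{n,\mathcal R}$. Let $V_{n,\mathcal R}$ consist of $e_{n,\mathcal R}$ MDS parities of this group. A user in $\mathcal U_n$ who knows all the $V_{n,\mathcal R}$ recovers $F_n$.

We have $\sum_{\mathcal R}e_{n,\mathcal R}=q_1B'$. A user $k\notin\mathcal U_n$ can compute $V_{n,\mathcal R}$ whenever $k\in\mathcal R$. The remaining parities of file $n$ number $\sum_{\mathcal R\not\ni k}e_{n,\mathcal R}=q_2B'$, because this sum counts the symbols lacked by both $k$ and a fixed member of $\mathcal U_n$.

Each user therefore lacks at most $(Lq_1+(N'-L)q_2)B'$ symbols of the list of all $V_{n,\mathcal R}$. The server sends that many MDS parities of the list. ∎

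## Appendix C: Proof of Lemma 4

Let each sub-file $F_{n,\{k\}}$ consist of $2L$ bits, and discard the files that nobody requests. We define a binary linear code $\mathcal C$ on the remaining $2LKN'$ bits.

Introduce a variable $y_{n,n'}$ for each ordered pair of distinct requested files. Also introduce $L+1$ variables $v_{n,1},\dots,v_{n,L+1}$ for each requested file $n$. A codeword has the following $2L$ entries in the place of $F_{n,\{k\}}$:

- if $n\notin\mathcal D_k$, the variables $y_{n,n'}$ and $y_{n',n}$ for $n'\in\mathcal D_k$;
- if $n\in\mathcal D_k$, the variables $y_{n,n'}$ for $n'\in\mathcal D_k\setminus\{n\}$, and $v_{n,1},\dots,v_{n,L+1}$.

The positions cached by user $k$ contain every variable that has a file index in $\mathcal D_k$. Every variable therefore occurs somewhere, and
$$\dim\mathcal C=N'(N'-1)+N'(L+1)=N'(N'+L).$$
The server sends the syndrome of the requested files with respect to $\mathcal C$, which has $2LKN'-N'(N'+L)$ bits.

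Two libraries with the same syndrome and the same $Z_k$ differ by a codeword in which all variables with a file index in $\mathcal D_k$ vanish. The positions of a file $n\in\mathcal D_k$ contain only such variables. So user $k$ decodes. Dividing by the file size $2LK$ gives the stated load. ∎

## Appendix D: Proof of Lemma 5

Write $s=(\rho+\theta)L$ with an integer $\rho\ge2$ and $0\le\theta<1$. Let $z=2\ln(1/q)$. From (1),
$$P(s)-A(s)=\frac{Lq}{p}\,q^\rho\big(1-\theta+\theta q-q^\theta\big),\qquad A(s)\ge\frac{Lq}{p}(1-q^2).$$
The bracket is the error of linear interpolation of $\theta\mapsto q^\theta$ on $[0,1]$. The second derivative of this function is at most $z^2/4$, so the bracket is at most $z^2/32$. Also,
$$e^z-1\ge z^2\Big(\frac1z+\frac12+\frac z6\Big)\ge z^2\Big(\frac12+\frac2{\sqrt6}\Big).$$
Hence
$$\frac{P(s)-A(s)}{A(s)}\le\frac{z^2}{32(e^z-1)}\le\frac1{16+64/\sqrt6}<0.024.\qquad∎$$
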